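\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[BN-theory for complete intersections]{Higher rank BN-theory for complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Max Noether's theorem on plane curves to bundles of any rank on very general complete intersection curves of any codimension: a semistable bundle with the slope of $\cO(t)$ has at most $h^0(\cO(t))$ sections per unit of rank, and in the special range only direct sums of copies of $\cO(t)$ attain this. We also find the limiting Brill-Noether map, uniformly in the rank, of very general complete intersection curves in an arbitrary smooth projective variety.
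\end{abstract}
\maketitle

\section{Introduction}

For a smooth complex projective curve $C$ of genus $g$, write $B(n,d,k)$ for the locus of stable bundles of rank $n$ and degree $d$ having $k$ or more independent sections, and $\widetilde B(n,d,k)$ for its semistable counterpart. The basic problem of higher rank Brill-Noether theory is to decide which of these loci are non-empty. The answer is displayed in the \emph{BN-map}, whose coordinates are $\mu=\frac dn$ and $\lambda=\frac kn$. To locate the boundary of the map one needs upper bounds for $\lambda$ which hold in all ranks at once and are attained.

Few such bounds are available. They exist for small slopes \cite{bgn,m1} and for hyperelliptic and bielliptic curves \cite{bmno,m3}. The refinements of Clifford's theorem in \cite{re,m3} still have leading term $\frac\mu2$. Lange and Newstead \cite{ln} obtained much better bounds in genus $5$, and their results show how intricate the boundary already is there. Feyzbakhsh and Li \cite{fl} found nearly optimal bounds for curves on K3 surfaces of Picard rank one by wall-crossing on the surface, and the same method applies to plane curves and to some curves on del Pezzo surfaces \cite{fl,li}. More recently the boundary of the BN-map has been shown to govern stability conditions on coherent systems \cite{fn}.

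For line bundles, the model for a sharp result is Max Noether's theorem. It implies that, on a smooth plane curve, a special line bundle $\cO_C(t)$ with $t\ge0$ has more sections than any other line bundle of its degree (see \cite{h}). Ciliberto and Lazarsfeld \cite{cl} proved the analogue for complete intersections in $\PP^3$ when $t$ is less than the degrees of the equations. Our main result extends this to all ranks, all codimensions and all $t$.

\medskip
\noindent{\bf Theorem \ref{main}.} \emph{Let $C\subset\PP^{m+1}$ be a very general complete intersection of hypersurfaces of degrees $a_1,\dots,a_m\ge2$. Let $E$ be a semistable bundle on $C$ of rank $n$ and slope $t\deg C$, where $t\in\ZZ$. Then
$$h^0(E)\le n\,h^0(\cO_C(t)).$$
If $0\le\mu(E)\le2g-2$, equality holds only for $E\simeq\cO_C(t)^{\oplus n}$.}
\medskip

At these slopes, therefore, the non-emptiness problem for $\widetilde B(n,d,k)$ is solved in every rank. At the slopes in between, we prove that $\lambda$ is bounded by the linear interpolation of the values $h^0(\cO_C(t))$. This bound has a version for curves in any variety, and that version is asymptotically sharp for every rank and degree. Let $k(n,d)$ denote the largest value of $h^0$ on stable bundles of rank $n$ and degree $d$.

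\medskip
\noindent{\bf Theorem \ref{shape}.} \emph{Let $X\subset\PP^N$ be a smooth projective variety of dimension $m+1\ge2$. Let $C\subset X$ be a very general complete intersection of type $(a_1,\dots,a_m)$ and genus $g\ge2$, and put $A=a_1+\dots+a_m$. Then, for all $n\ge1$ and all $d$,
$$\frac{k(n,d)}{n(g-1)}=\int_{[0,1]^m}\Big(\frac{d}{n(g-1)}-\frac2A\sum_{i=1}^ma_iu_i\Big)^+du+O\Big(\frac1A\Big),$$
where the implied constant depends only on $X\subset\PP^N$. The same holds for semistable bundles.}
\medskip

Here $x^+=\max\{x,0\}$. The limiting boundary is a spline which depends only on the ratios of the $a_i$, and not on $X$ or on the rank. For equal degrees it gives $\lambda\sim\frac g4$, $\frac g6$ and $\frac{13g}{96}$ at $\mu=g-1$ when $m=1,2,3$, whereas Clifford's theorem allows $\frac g2$. See Figure 1 in Section \ref{map}.

The results have two limitations. For fixed $(n,d)$ they hold on a dense Zariski-open set of complete intersections, and they hold for some explicit curves (Remark \ref{explicit}), but we do not prove them for every smooth complete intersection. Also, our bound need not be exact when $t\notin\ZZ$. For type $(2,2,2)$, that is, for the curves of genus $5$ and Clifford index $2$ studied in \cite{ln}, it reduces to Clifford's theorem; the gain comes as the degrees or their number increase.

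Section \ref{back} fixes the notation and lists the results that we quote. In Section \ref{mult} we bound the sections of semistable sheaves on the multiple curve $z_1^{a_1}=\dots=z_m^{a_m}=0$. The key step is Proposition \ref{polygon}, a sharp bound for the Harder-Narasimhan polygon of a semistable bundle with a nilpotent field, which depends on the order of nilpotency and not on the rank. In Section \ref{ci} we specialise complete intersections to this multiple curve. Section \ref{ext} classifies the extremal bundles and Section \ref{map} describes the BN-map.

The polygon in Proposition \ref{polygon} is that of an oper; compare the work of Joshi and Pauly \cite{jp}, where it occurs with length equal to the rank. The device of choosing a subobject which maximises a ratio is modelled on Petridis' proof of Pl\"unnecke's inequality \cite{p}.

\section{Background and known results}\label{back}

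We work over $\CC$. For a smooth projective curve $C$, let $M(n,d)$ and $\widetilde M(n,d)$ be the moduli spaces of stable and of semistable bundles, and put
\begin{align*}
B(n,d,k)&=\{E\in M(n,d)\mid h^0(E)\ge k\},\\
\widetilde B(n,d,k)&=\{[E]\in\widetilde M(n,d)\mid h^0(\gr E)\ge k\}.
\end{align*}

Throughout, $X\subset\PP^N$ is a smooth connected projective variety of dimension $m+1\ge2$ and degree $\delta$, and $a_1,\dots,a_m\ge2$ are integers. A \emph{complete intersection of type $(a_1,\dots,a_m)$} is a curve cut out on $X$ by forms of these degrees. \emph{Very general} means that the forms lie outside a countable union of proper closed subsets of their parameter space. For $0\le j\le m$ put
$$\Lambda_j=\{\alpha\in\ZZ^j\mid0\le\alpha_i<a_i\},\qquad|\alpha|=\sum_i\alpha_i,\qquad\sigma_j=\sum_{i\le j}(a_i-1).$$
We write $\sigma=\sigma_m$, $a=a_1\cdots a_m$ and $e=\delta a$, so that $e$ is the degree of a complete intersection. For real $t$ define
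$$P(t)=\sum_{\alpha\in\Lambda_m}(t-|\alpha|)^+.$$
This function is linear between consecutive integers and Lipschitz with constant $a$.

When $X=\PP^{m+1}$, the Koszul complex shows that, for any complete intersection curve $C$, reduced or not, all sections of $\cO_C(t)$ are restrictions of forms, and
\begin{equation}\label{hilb}
h^0(\cO_C(t))=P(t+1)\quad(t\in\ZZ),\qquad\omega_C\simeq\cO_C(\sigma-2).
\end{equation}

We shall use three known results. The first follows from Clifford's theorem for semistable bundles \cite[Theorem 2.1]{bgn} and Riemann-Roch.

\begin{prop}\label{cliff}
If $G$ is a semistable bundle on a smooth projective curve, then $h^0(G)\le\rk G\cdot(\mu(G)+1)^+$.
\end{prop}

The second is Langton's theorem \cite{la}, in the form given in \cite[Theorem 2.B.1]{hl}. Semistability of a pure sheaf refers to its reduced Hilbert polynomial.

\begin{prop}\label{langton}
Let $\cC$ be a projective scheme over $R=\CC[[\pi]]$ with a relatively ample line bundle. Any semistable sheaf on the generic fibre extends to an $R$-flat coherent sheaf on $\cC$ whose special fibre is semistable.
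\end{prop}

To reduce to the constant family treated in \cite{hl}, embed $\cC$ in a projective space over $R$; a flat extension is automatically annihilated by the ideal of $\cC$.

The third is due to Mercat \cite[Th\'eor\`eme A.5]{m2}; see also \cite[Proposition 2.9]{ln}.

\begin{prop}\label{mercat}
Let $L_1,\dots,L_n$ be pairwise non-isomorphic line bundles of the same degree $\ell$ on a curve of genus at least $2$. For every $d>n\ell$ there is a stable bundle of rank $n$ and degree $d$ containing $L_1\oplus\dots\oplus L_n$.
\end{prop}

\section{Multiple curves}\label{mult}

In this section $\Gamma$ is a smooth connected projective curve with a line bundle $\cO(1)$ of degree $\delta>0$. For $0\le j\le m$, let $\Gamma_j$ be the subscheme
$$z_1^{a_1}=\dots=z_j^{a_j}=0$$
of the total space of $\cO(1)^{\oplus j}$, where the $z_i$ are the tautological sections. We call a coherent sheaf on $\Gamma_j$ a \emph{$j$-module}. Equivalently, it is a coherent sheaf $W$ on $\Gamma$ with commuting maps $\varphi_i:W\to W(1)$, $1\le i\le j$, such that $\varphi_i^{a_i}=0$. Forgetting $\varphi_j$ turns a $j$-module into a $(j-1)$-module.

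Ranks and degrees are taken on $\Gamma$. We put
$$D(W)=\frac{\deg W}\delta,\qquad\nu(W)=\frac{D(W)}{\rk W},$$
so that $\nu(W(1))=\nu(W)+1$. A $j$-module of positive rank is semistable on $\Gamma_j$ if and only if it is locally free on $\Gamma$ and $\nu(N)\le\nu(W)$ for all non-zero $j$-submodules $N$; similarly for stability. Harder-Narasimhan and Jordan-H\"older filtrations exist as usual.

Until Corollary \ref{hinge} we fix $j\ge1$ and write $b=a_j$ and $\varphi=\varphi_j$. For a $(j-1)$-module $G$, let
$$G[\varphi]=G\oplus G(-1)\oplus\dots\oplus G(-b+1)$$
be its pull-back to $\Gamma_j$. A map of $(j-1)$-modules from $G$ to a $j$-module $W$ extends to a map of $j$-modules $G[\varphi]\to W$.

\begin{lem}\label{free}
If $G$ is a stable $(j-1)$-module, then $G[\varphi]$ is a stable $j$-module.
\end{lem}

\begin{proof}
Filter $G[\varphi]$ by the images of the powers of $\varphi$. The graded object of a non-zero $j$-submodule $N$ has the form $\bigoplus_lN_l(-l)$, with $(j-1)$-submodules $N_0\subset\dots\subset N_{b-1}\subset G$. As the ranks of the $N_l$ are non-decreasing,
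$$D(N)\le\sum_l\rk N_l\cdot(\nu(G)-l)\le\rk N\cdot\Big(\nu(G)-\frac{b-1}2\Big)=\rk N\cdot\nu(G[\varphi]).$$
Equality forces these ranks to be equal, and then $N_l=G$ for all $l$.
\end{proof}

\begin{lem}\label{linear}
Let $\varphi$ be an endomorphism of a finite-dimensional vector space $V$ with $\varphi^b=0$. Let $F\subset V$ be a subspace which contains no non-zero invariant subspace and lies in no proper invariant subspace. Then
$$\dim\,(F+\varphi F)/F\ge\frac1b\dim V.$$
\end{lem}

\begin{proof}
Put $F_0=F$, $F_{i+1}=F_i+\varphi F_i$ for $i\ge0$ and $F_{i-1}=F_i\cap\varphi^{-1}F_i$ for $i\le0$. At both ends this filtration stabilises at an invariant subspace, so it runs from $0$ to $V$. We have $\varphi F_i\subset F_{i+1}$, and the induced map $F_i/F_{i-1}\to F_{i+1}/F_i$ is injective for $i\le0$ and surjective for $i\ge0$. Hence the induced endomorphism of $\bigoplus_iF_i/F_{i-1}$ has kernel of dimension $\dim F_1/F_0$. Its $b$-th power is zero, so $\dim V\le b\dim F_1/F_0$.
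\end{proof}

Let $\Pi$ be the function on $[0,1]$ which is linear between consecutive multiples of $\frac1b$ and satisfies
$$\Pi\Big(\frac ib\Big)=\frac{i(b-i)}{2b},\qquad0\le i\le b.$$
Its successive slopes are $\frac{b-1}2,\frac{b-3}2,\dots,-\frac{b-1}2$. It is concave, vanishes at $0$ and $1$ and is positive in between.

\begin{lem}\label{second}
If $\frac1b\le\rho\le p\le1-\rho$, then
$$2\Pi(p)-\Pi(p+\rho)-\Pi(p-\rho)\ge\rho,$$
and equality implies $\rho=\frac1b$.
\end{lem}

\begin{proof}
The slope of $\Pi$ drops by $1$ at each of the vertices $\frac1b,\dots,\frac{b-1}b$, so the left-hand side is $\sum_{i=1}^{b-1}(\rho-|p-\frac ib|)^+$. If $p$ is not a vertex, it lies between two adjacent ones, and these contribute $2\rho-\frac1b$. If $p$ is a vertex, it contributes $\rho$; when $\rho>\frac1b$, the point $p-\frac1b$ is also a vertex and contributes $\rho-\frac1b>0$.
\end{proof}

\begin{prop}\label{polygon}
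Let $W$ be a semistable $j$-module of rank $n$.
\begin{enumerate}
\item[(i)] Every $(j-1)$-submodule $F\subset W$ of rank $pn$ satisfies
$$D(F)-\nu(W)\rk F\le n\,\Pi(p).$$
\item[(ii)] If equality holds for some $F$ with $\frac1b\le p\le1-\frac1b$, then $W$ has a non-zero $(j-1)$-submodule $G$ with $\nu(G)=\nu(W)+\frac{b-1}2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. For a subquotient $N$ of $W$ put $D'(N)=D(N)-\nu(W)\rk N$. Part (i) is clear for $p=0$ and $p=1$. Let $F$ be a saturated $(j-1)$-submodule with $0<p<1$. Let $W'$ be the largest $j$-submodule contained in $F$ and $W''$ the smallest saturated $j$-submodule containing $F$. Their generic fibres are the largest $\varphi$-invariant subspace contained in that of $F$ and the smallest one containing it, because $\varphi$ commutes with the other $\varphi_i$. Note that $W'$ is saturated.

\smallskip
\emph{Step 1. If $W'\ne0$ or $W''\ne W$, then $D'(F)\le n\Pi(p)$, and the inequality is strict when $\frac1b\le p\le1-\frac1b$.}

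Let $W_1,\dots,W_q$ (with $q\ge0$) be the Harder-Narasimhan factors of the $j$-module $W''/W'$. Put $W_0=W'$, $W_{q+1}=W/W''$ and $n_i=\rk W_i$. For $1\le i\le q$ put $y_i=D'(W_i)/n_i$, so that $y_1>\dots>y_q$. In this range $F/W'$ induces a $(j-1)$-submodule $F_i\subset W_i$, say of rank $p_in_i$. Since $n_i<n$, the inductive hypothesis gives
$$D'(F_i)\le n_i\big(p_iy_i+\Pi(p_i)\big).$$

Choose $s$ so that $\Pi(x)-sx$ attains its maximum on $[0,1]$ at $x=p$. For $1\le i\le q$ choose $x_i\in[0,1]$ maximising $\Pi(x)+(y_i-s)x$, and put $x_0=1$ and $x_{q+1}=0$. As the $y_i$ are strictly decreasing, we have $x_0\ge x_1\ge\dots\ge x_{q+1}$. Adding up the contributions of $W'$ and of the $F_i$, we obtain
$$D'(F)-spn\le\sum_{i=0}^{q+1}x_iD'(W_i)+\sum_{i=0}^{q+1}n_i\big(\Pi(x_i)-sx_i\big).$$
The first sum equals
$$\sum_{i=0}^q(x_i-x_{i+1})\big(D'(W_0)+\dots+D'(W_i)\big),$$
which is $\le0$ by the semistability of $W$. The second is at most $n(\Pi(p)-sp)$. This proves the inequality.

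If $\frac1b\le p\le1-\frac1b$, we can take $|s|<\frac{b-1}2$. Then neither $0$ nor $1$ maximises $\Pi(x)-sx$. As $n_0+n_{q+1}>0$, the estimate for the second sum is strict.

\smallskip
\emph{Step 2. The case $W'=0$, $W''=W$.}

Consider the $(j-1)$-submodules
$$F^+=F+\varphi(F(-1)),\qquad F^-=\ker\big(F\xrightarrow{\ \varphi\ }(W/F)(1)\big).$$
The map $\varphi$ induces an isomorphism $F/F^-\simeq(F^+/F)(1)$. Let $\rho n$ be the rank of this sheaf, so that $F^\pm$ has rank $(p\pm\rho)n$. Comparing degrees gives
\begin{equation}\label{key}
2D'(F)-D'(F^+)-D'(F^-)=\rho n.
\end{equation}
By Lemma \ref{linear} at the generic point of $\Gamma$, we have $\rho\ge\frac1b$. So Lemma \ref{second} applies to $p$ and $\rho$.

\smallskip
\emph{Step 3. Proof of {\rm(i)}.}

Suppose that (i) fails. Among the $(j-1)$-submodules with $0<p<1$, choose $F$ for which $\kappa=D'(F)/(n\Pi(p))$ is largest. This is possible because the degrees of subsheaves of $W$ are integers and bounded above. Then $\kappa>1$, the submodule $F$ is saturated, and
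$$D'(N)\le\kappa n\,\Pi(\rk N/n)$$
for every $(j-1)$-submodule $N$, including those of rank $0$ or $n$. By Step 1 we are in the situation of Step 2. Hence \eqref{key} and Lemma \ref{second} give
\begin{equation}\label{chain}
\rho n\ge\kappa n\big(2\Pi(p)-\Pi(p+\rho)-\Pi(p-\rho)\big)\ge\kappa\rho n,
\end{equation}
a contradiction.

\smallskip
\emph{Step 4. Proof of {\rm(ii)}.}

Choose $F$ of smallest rank satisfying the hypothesis. It is saturated by (i), and by Step 1 we are again in the situation of Step 2. Now \eqref{chain} holds with $\kappa=1$, so it consists of equalities. Therefore $\rho=\frac1b$ and $F^-$ gives equality in (i). By minimality, $p-\frac1b<\frac1b$. Take $G=F^-$ if $F^-\ne0$ and $G=F$ otherwise. Then $G$ gives equality in (i) and $0<\rk G\le\frac nb$. Since $\Pi(x)=\frac{b-1}2x$ on $[0,\frac1b]$, the result follows.
\end{proof}

For a $j$-module $W$ of positive rank, put
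$$t(W)=\nu(W)+\frac{\sigma_j}2,$$
so that $t(\cO_{\Gamma_j}(t))=t$ and $t(G[\varphi])=t(G)$.

\begin{cor}\label{hinge}
Let $W$ be a semistable $j$-module of rank $n$ with $t(W)=t$. Let $G_1,\dots,G_q$ be its Harder-Narasimhan factors as a $(j-1)$-module, with ranks $n_i$, and put $t_i=t(G_i)$. Then $t-\frac{b-1}2\le t_1\le t$ and, for every real $s$,
\begin{equation}\label{convex}
\sum_{i=1}^qn_i(t_i-s)^+\le\frac nb\sum_{l=0}^{b-1}(t-l-s)^+.
\end{equation}
If equality holds for some $s$ with $t-b+1<s<t$, then $t_1=t$.
\end{cor}

\begin{proof}
The bounds on $t_1$ say that $\nu(W)\le\nu(G_1)\le\nu(W)+\frac{b-1}2$, and the second of these follows from Proposition \ref{polygon}(i). Put $c=s-t+\frac{b-1}2$. Let $F$ be the step of the filtration whose factors are those with $t_i>s$, and let $pn$ be its rank. The left-hand side of \eqref{convex} is
$$D(F)-(\nu(W)+c)\rk F\le n\big(\Pi(p)-cp\big).$$
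From the slopes of $\Pi$ we see that
$$\max_{0\le x\le1}\big(\Pi(x)-cx\big)=\frac1b\sum_{l=0}^{b-1}\Big(\frac{b-1}2-l-c\Big)^+=\frac1b\sum_{l=0}^{b-1}(t-l-s)^+.$$
This proves \eqref{convex}. If $t-b+1<s<t$, then $|c|<\frac{b-1}2$ and the maximum is attained only on $[\frac1b,1-\frac1b]$. So, in the case of equality, Proposition \ref{polygon}(ii) applies.
\end{proof}

\begin{prop}\label{bound}
For $0\le j\le m$, every semistable $j$-module $W$ satisfies
$$h^0(W)\le\rk W\cdot h_j(t(W)),\quad\text{where}\quad h_j(t)=\frac1{a_1\cdots a_j}\sum_{\alpha\in\Lambda_j}\big(\delta(t-|\alpha|)+1\big)^+.$$
\end{prop}

\begin{proof}
For $j=0$ this is Proposition \ref{cliff}. For $j\ge1$ we have $h_j(t)=\frac1b\sum_{l=0}^{b-1}h_{j-1}(t-l)$ with $b=a_j$. In the notation of Corollary \ref{hinge},
\begin{equation}\label{steps}
h^0(W)\le\sum_ih^0(G_i)\le\sum_in_ih_{j-1}(t_i)\le n\,h_j(t).
\end{equation}
The second inequality is the inductive hypothesis. The third is obtained by summing \eqref{convex} over the values $s=|\alpha|-\frac1\delta$ with $\alpha\in\Lambda_{j-1}$.
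\end{proof}

\section{Complete intersection curves}\label{ci}

Choose linear forms $x_1,\dots,x_m$ cutting out a smooth curve $\Gamma$ on $X$. It is connected and $\cO_\Gamma(1)$ has degree $\delta$, so Section \ref{mult} applies.

Let $f_1,\dots,f_m$ be forms of degrees $a_1,\dots,a_m$ defining a smooth complete intersection. In the product of the total space of $\cO_X(1)^{\oplus m}$ with the affine line, with coordinate $\epsilon$, consider the subscheme $\cC$ defined by
\begin{equation}\label{family}
x_i=\epsilon z_i,\qquad z_i^{a_i}+\epsilon\,(f_i-x_i^{a_i})=0\qquad(1\le i\le m).
\end{equation}
It is finite over $X\times\mathbb A^1$, hence projective over $\mathbb A^1$ with $\cO(1)$ relatively ample. Its fibre over $0$ is $\Gamma_m$. Its fibre over $\epsilon\ne0$ is the subscheme of $X$ cut out by the forms
\begin{equation}\label{forms}
x_i^{a_i}+\epsilon^{a_i+1}(f_i-x_i^{a_i}),
\end{equation}
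which equal $f_i$ when $\epsilon=1$. Over a neighbourhood of $0$ all fibres have dimension $1$. There $\cC$ is a local complete intersection, and so it is flat.

\begin{lem}\label{limit}
Suppose that the general complete intersection of type $(a_1,\dots,a_m)$ carries a semistable bundle of rank $n$ and degree $d=nte$ with $h^0\ge k$. Then, for suitable $f_i$ and after a base change $\epsilon=\pi^r$ to $R=\CC[[\pi]]$, there is an $R$-flat coherent sheaf $\cE$ on $\cC_R$ such that
\begin{enumerate}
\item[(i)] the generic fibre of $\cE$ is a semistable bundle of rank $n$ and degree $d$ with $h^0\ge k$;
\item[(ii)] the special fibre $W$ has rank $na$ and $h^0(W)\ge k$, and is a direct sum of stable $m$-modules $W_i$ with $t(W_i)=t$.
\end{enumerate}
If $t\in\ZZ$ and the given bundles are not isomorphic to $\cO(t)^{\oplus n}$, the same can be required of the generic fibre of $\cE$.
\end{lem}

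\begin{proof}
Take $(f_i)$ in a dense open set on which the hypothesis holds. Then the forms \eqref{forms} lie in this set for general $\epsilon$. The semistable bundles of rank $n$ and degree $d$ on the smooth fibres are parametrised by an open subset of a relative Quot scheme. Those with the stated properties form a constructible subset dominating $\mathbb A^1$. This subset has a point over a finite extension of $\CC(\epsilon)$, and hence over some $\CC((\pi))$. Proposition \ref{langton} gives $\cE$ satisfying (i), with $W$ semistable.

To make $W$ a direct sum of stable sheaves, take a Jordan-H\"older filtration $0=N_0\subset\dots\subset N_\ell=W$ and make the base change $\pi=\pi'^{\,\ell}$. Modulo $\pi'^{\,\ell}$, the sheaf becomes $W\otimes\CC[\pi']/(\pi'^{\,\ell})$. Replace it by the inverse image of $\bigoplus_{i=0}^{\ell-1}\pi'^{\,i}N_{i+1}$. This is flat, has the same generic fibre and has special fibre $\bigoplus_iN_{i+1}/N_i$.

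Semicontinuity gives $h^0(W)\ge k$. The Hilbert polynomial of the generic fibre is $x\mapsto n\chi(\cO(x+t))$. By flatness, that of $W$ is $x\mapsto n\chi(\cO_{\Gamma_m}(x+t))$. So $\rk W=na$ and $t(W)=t$.
\end{proof}

\begin{theorem}\label{upper}
Let $C\subset X$ be a very general complete intersection of type $(a_1,\dots,a_m)$. If $E$ is a semistable bundle on $C$ of rank $n$ and slope $te$, with $t\in\mathbb Q$, then
$$h^0(E)\le n\sum_{\alpha\in\Lambda_m}\big(\delta(t-|\alpha|)+1\big)^+=n\,\delta P\Big(t+\frac1\delta\Big).$$
\end{theorem}

\begin{proof}
Fix $(n,d,k)$ with $d=nte$ and $k>n\delta P(t+\frac1\delta)$. The smooth complete intersections with $\widetilde B(n,d,k)\ne\emptyset$ form a constructible set. If this set were dense, Lemma \ref{limit} and Proposition \ref{bound} would give $k\le na\,h_m(t)=n\delta P(t+\frac1\delta)$. So it lies in a proper closed subset. There are only countably many triples $(n,d,k)$.
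\end{proof}

To see that this is close to the truth, we estimate the Hilbert function of $C$.

\begin{lem}\label{koszul}
There is a constant $c$, depending only on $X\subset\PP^N$, such that
$$|h^0(\cO_C(l))-\delta P(l)|\le ca$$
for all $l\in\ZZ$ and all complete intersections $C\subset X$, of any type.
\end{lem}

\begin{proof}
Let $X_i\subset X$ be cut out by the first $i$ equations of $C$. Let $c_i$ be the sum of the $h^q(\cO_{X_i}(l))$ over all $l\in\ZZ$ and $0<q<\dim X_i$. Since $X$ is smooth, $c_0$ is finite. The sequences
$$0\to\cO_{X_{i-1}}(l-a_i)\to\cO_{X_{i-1}}(l)\to\cO_{X_i}(l)\to0$$
show that $c_i\le2c_{i-1}$. They also show that $h^0(\cO_{X_i}(l))$ differs from $h^0(\cO_{X_{i-1}}(l))-h^0(\cO_{X_{i-1}}(l-a_i))$ by at most $c_{i-1}$.

Write $\sum_lh^0(\cO_X(l))z^l=Q(z)/(1-z)^{m+2}$, where $Q=\sum_iq_iz^i$ is a polynomial with $Q(1)=\delta$. Up to an error depending only on $X$, the number $h^0(\cO_C(l))$ is then the coefficient of $z^l$ in
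$$\frac{Q(z)\prod_i(1-z^{a_i})}{(1-z)^{m+2}}=\frac{Q(z)}{(1-z)^2}\sum_{\alpha\in\Lambda_m}z^{|\alpha|}.$$
This coefficient is $\sum_iq_iP(l+1-i)$, and $P$ is Lipschitz with constant $a$.
\end{proof}

Let $\widetilde k(n,d)$ be the largest value of $h^0$ on semistable bundles of rank $n$ and degree $d$.

\begin{cor}\label{twosided}
There is a constant $c$, depending only on $X\subset\PP^N$, with the following property. If $C\subset X$ is a very general complete intersection of genus at least $2$, then for all $n\ge1$ and all $d=nte$,
$$\delta P(t)-ca\le\frac{k(n,d)}n\le\frac{\widetilde k(n,d)}n\le\delta P(t)+a.$$
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{upper}. For the lower bound put $l=\lfloor t\rfloor-1$, so that $d>n(le+1)$. Apply Proposition \ref{mercat} to $L_i=\cO_C(l)\otimes\cO_C(p_i)$, where $p_1,\dots,p_n$ are distinct points. This gives $k(n,d)\ge n\,h^0(\cO_C(l))$. Now use Lemma \ref{koszul} and the inequality $P(l)\ge P(t)-2a$.
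\end{proof}

\section{Extremal bundles}\label{ext}

In this section $X=\PP^{m+1}$. Thus $\delta=1$, $\Gamma=\PP^1$, and $\Gamma_m$ is itself a complete intersection of type $(a_1,\dots,a_m)$ in $\PP^{m+1}$. We first treat the multiple line.

\begin{prop}\label{extmod}
Let $W$ be a stable $j$-module and put $t=t(W)$. Suppose that $-1<t<\sigma_j-1$ and $h^0(W)=\rk W\cdot h_j(t)$. Then $t\in\ZZ$ and $W\simeq\cO_{\Gamma_j}(t)$.
\end{prop}

\begin{proof}
We use induction on $j$, the statement being empty for $j=0$. Let $j\ge1$ and $b=a_j$, and use the notation of Corollary \ref{hinge}. All the inequalities in \eqref{steps} are equalities. In particular, \eqref{convex} is an equality for every integer $s$ with $-1\le s\le\sigma_{j-1}-1$.

We claim that $t_1=t$. We have $t>-1$ and $t-b+1<\sigma_{j-1}-1$. So, if the open interval $(t-b+1,t)$ contains an integer, it contains one of these values of $s$, and the claim follows from Corollary \ref{hinge}. If it contains no integer, then $b=2$ and $t$ is an integer with $0\le t\le\sigma_{j-1}-1$. In this case $t-\frac12\le t_1\le t$. If $t_1<t$, then $t_1$ is not an integer and $-1<t_1<\sigma_{j-1}-1$. The stable factors of $G_1$ attain the bound of Proposition \ref{bound}, so this contradicts the inductive hypothesis. The claim follows.

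Hence $W$ contains a stable $(j-1)$-module $G$ with $t(G)=t$. By Lemma \ref{free}, the induced map $G[\varphi]\to W$ is a non-zero map between stable $j$-modules of the same slope. So $W\simeq G[\varphi]$, and each of $G,G(-1),\dots,G(-b+1)$ attains the bound of Proposition \ref{bound}. It remains to show that $t\in\ZZ$ and $G\simeq\cO_{\Gamma_{j-1}}(t)$.

If one of $t,t-1,\dots,t-b+1$ lies in the open interval $(-1,\sigma_{j-1}-1)$, this follows by induction. Otherwise, as the first of these numbers exceeds $-1$ and the last is less than $\sigma_{j-1}-1$, two consecutive ones satisfy $x\ge\sigma_{j-1}-1$ and $x-1\le-1$. This leaves two cases.
\begin{itemize}
\item $\sigma_{j-1}=0$. Then $G$ is a stable bundle on $\PP^1$, hence a line bundle.
\item $\sigma_{j-1}=1$ and $t\in\ZZ$. Then $G$ is a $1$-module and $a_1=2$. By Corollary \ref{hinge}, the largest degree of a line subbundle of $G$ on $\PP^1$ lies in $[t-\frac12,t]$, so it equals $t$. As above, $G\simeq\cO_{\PP^1}(t)[\varphi_1]=\cO_{\Gamma_1}(t)$.\qedhere
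\end{itemize}
\end{proof}

\begin{theorem}\label{main}
Let $C\subset\PP^{m+1}$ be a very general complete intersection of hypersurfaces of degrees $a_1,\dots,a_m\ge2$. Let $E$ be a semistable bundle on $C$ of rank $n$ and slope $t\deg C$, where $t\in\ZZ$. Then
$$h^0(E)\le n\,h^0(\cO_C(t)).$$
If $0\le\mu(E)\le2g-2$, equality holds only for $E\simeq\cO_C(t)^{\oplus n}$.
\end{theorem}

\begin{proof}
The inequality follows from Theorem \ref{upper} and \eqref{hilb}.

For the second statement, fix $n$ and $0\le t\le\sigma-2$. The curves for which it fails form a constructible set, and it suffices to show that this set is not dense. If it is dense, Lemma \ref{limit} gives a sheaf $\cE$ on $\cC_R$ whose generic fibre has at least $nP(t+1)$ sections and is not isomorphic to $\cO(t)^{\oplus n}$. Each stable summand of the special fibre $W$ then attains the bound of Proposition \ref{bound}. By Proposition \ref{extmod}, $W\simeq\cO_{\Gamma_m}(t)^{\oplus n}$. In particular $\cE$ is locally free.

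Put $\cE'=\cO_{\cC_R}(t)^{\oplus n}$. For both $\cE$ and $\cE'$, the value of $h^0$ is the same on the two fibres. So, for both, every section modulo a power of $\pi$ lifts to $R$.

Suppose that we have an isomorphism $\cE/\pi^i\cE\simeq\cE'/\pi^i\cE'$, with $i\ge1$. The obstruction to lifting it modulo $\pi^{i+1}$ is a class $\xi\in H^1(\mathcal End\,W)$, that is, an $n\times n$ matrix with entries in $H^1(\cO_{\Gamma_m})$. For a section modulo $\pi^i$ with reduction $v\in H^0(W)$, the obstructions to lifting it to $\cE/\pi^{i+1}\cE$ and to $\cE'/\pi^{i+1}\cE'$ differ by $\xi\cup v$. Both vanish, so every entry of $\xi$ annihilates $H^0(\cO_{\Gamma_m}(t))$. By Section \ref{back}, the multiplication map
$$H^0(\cO_{\Gamma_m}(t))\otimes H^0(\cO_{\Gamma_m}(\sigma-2-t))\to H^0(\omega_{\Gamma_m})$$
is surjective. Serre duality now gives $\xi=0$.

We obtain compatible isomorphisms modulo all powers of $\pi$. By Grothendieck's existence theorem, $\cE\simeq\cE'$. This contradicts the choice of $\cE$.
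\end{proof}

\begin{cor}
Let $C$ be as in Theorem \ref{main}, let $t$ be an integer with $0\le t\le\sigma-2$, and put $d=nt\deg C$ and $k_0=n\,h^0(\cO_C(t))$. Then $\widetilde B(n,d,k)\ne\emptyset$ if and only if $k\le k_0$. The locus $\widetilde B(n,d,k_0)$ is a single point, and $B(n,d,k_0)=\emptyset$ for $n\ge2$.
\end{cor}

\begin{rem}\label{explicit}
Take coordinates $u,v,x_1,\dots,x_m$ on $\PP^{m+1}$. Suppose that $C$ is a smooth complete intersection whose $i$-th equation involves only $u,v,x_1,\dots,x_i$ and contains the monomial $x_i^{a_i}$. Substituting $x_i=\epsilon^{-w_i}z_i$, with $0<w_1\ll\dots\ll w_m$, gives a flat family with special fibre $\Gamma_m$ and all other fibres isomorphic to $C$. Using it in place of \eqref{family}, we see that Theorems \ref{upper} and \ref{main} hold for $C$ itself. This covers all smooth plane curves and all smooth curves of the form $x_i^{a_i}=f_i(u,v)$.
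\end{rem}

\section{BN-map for complete intersections}\label{map}

For $X=\PP^{m+1}$, Theorem \ref{upper} says that the BN-map lies on or below the convex polygon with vertices $(t\deg C,\,h^0(\cO_C(t)))$, $t\in\ZZ$. Every vertex belongs to the map. We now return to an arbitrary $X$ and rescale both axes by $g-1$.

\begin{theorem}\label{shape}
Let $X\subset\PP^N$ be a smooth projective variety of dimension $m+1\ge2$. Let $C\subset X$ be a very general complete intersection of type $(a_1,\dots,a_m)$ and genus $g\ge2$, and put $A=a_1+\dots+a_m$. Then, for all $n\ge1$ and all $d$,
$$\frac{k(n,d)}{n(g-1)}=\int_{[0,1]^m}\Big(\frac{d}{n(g-1)}-\frac2A\sum_{i=1}^ma_iu_i\Big)^+du+O\Big(\frac1A\Big),$$
where the implied constant depends only on $X\subset\PP^N$. The same holds for semistable bundles.
\end{theorem}

\begin{proof}
By adjunction, $2g-2=eA'$, where $A'=A+(K_X\cdot\Gamma)/\delta$. Since $A'$ is a positive multiple of $\frac1\delta$ and $A'-A$ depends only on $X$, we have $\frac1{A'}=O(\frac1A)$. Put $\tau=\frac d{n(g-1)}$, so that $t=\frac d{ne}=\frac12\tau A'$. Dividing the inequalities of Corollary \ref{twosided} by $g-1$, we see that both $\frac{k(n,d)}{n(g-1)}$ and $\frac{\widetilde k(n,d)}{n(g-1)}$ are equal to
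$$\frac1a\sum_{\alpha\in\Lambda_m}\Big(\tau-\frac{2|\alpha|}{A'}\Big)^++O\Big(\frac1A\Big).$$
The main term is the integral over $[0,1]^m$ of $\big(\tau-\frac2{A'}\sum_i\lfloor a_iu_i\rfloor\big)^+$. This function differs from the integrand in the statement by $O(\frac1A)$, uniformly in $u$ and $\tau$.
\end{proof}

When all the $a_i$ are equal, the integral is
$$\psi_m(\tau)=\frac2{m\,(m+1)!}\sum_{i=0}^m(-1)^i\binom mi\Big(\Big(\frac{m\tau}2-i\Big)^+\Big)^{m+1},\qquad\tau=\frac\mu{g-1}.$$
By Serre duality only the range $0\le\tau\le1$ needs to be drawn. There $\psi_1(\tau)=\frac{\tau^2}4$ and $\psi_2(\tau)=\frac{\tau^3}6$. The first of these agrees with the leading term of the bound of \cite{fl} for primitive curves on K3 surfaces; Theorem \ref{shape} shows that the same parabola occurs on every surface. At $\tau=1$ we have $\psi_3(1)=\frac{13}{96}$, and the central limit theorem gives $\psi_m(1)\sim(6\pi m)^{-1/2}$ as $m\to\infty$.

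\begin{center}
\begin{tikzpicture}[x=9cm,y=11cm]
\draw[->] (0,0) -- (1.08,0) node[right] {$\frac{\mu}{g-1}$};
\draw[->] (0,0) -- (0,0.54) node[above] {$\frac{\lambda}{g-1}$};
\draw[dotted] (1,0) -- (1,0.5);
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\draw[dashed] (0,0) -- (1,0.5) node[right] {$1/2$};
\draw[thick,domain=0:1,samples=50] plot (\x,{\x*\x/4});
\draw[thick,domain=0:1,samples=50] plot (\x,{\x*\x*\x/6});
\draw[thick,domain=0:1,samples=50] plot (\x,{((1.5*\x)^4-3*(max(1.5*\x-1,0))^4)/36});
\node[right] at (1,0.25) {$1/4\ \ (m=1)$};
\node[right] at (1,0.175) {$1/6\ \ (m=2)$};
\node[right] at (1,0.125) {$13/96\ \ (m=3)$};
\node at (0.55,-0.09) {Figure 1: the limiting boundary for equal degrees};
\end{tikzpicture}
\end{center}

The solid curves are the graphs of $\psi_1$, $\psi_2$ and $\psi_3$, and the dashed line is the limit of Clifford's bound. Outside a strip of width $O(\frac1A)$ around the relevant curve, every $B(n,d,k)$ below the curve is non-empty and every $\widetilde B(n,d,k)$ above it is empty.

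\end{document}
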